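\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\def\R{\mathbb{R}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{remark}[lem]{Remark}
\numberwithin{equation}{section}

\title{A Short Existence Proof for the Cahn-Hilliard Reaction Model with Exponential Boundary Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the Cahn-Hilliard reaction model for lithium-ion batteries, the flux of lithium through the boundary is an exponential function of the chemical potential. Stinson proved that in dimension $3$ the model has a short-time solution in $H^{6,3/2}$ for all compatible $H^4$ data separated from the pure phases. We reprove this theorem with one application of the contraction principle. All estimates in the iteration are in Sobolev norms of integer order, and the linear theory it needs is derived from the basic properties of the Neumann Laplacian.
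\end{abstract}

\section{Introduction}

Lithium entering a particle of a battery electrode may separate into a lithium-rich and a lithium-poor phase. To describe this, Bazant and coauthors (see \cite{Bazant}, \cite{SCB}, \cite{ZB}) coupled the Cahn-Hilliard equation in the particle $\Omega$ with a reaction on its surface. The resulting Cahn-Hilliard reaction (CHR) model for the concentration $c$ and the chemical potential $\mu$ is
\begin{equation}\label{CHR}
\left\{\begin{aligned}
&\partial_t c=\Delta\mu,\qquad \mu=-\Delta c+f'(c) &&\text{in }\Omega\times(0,T),\\
&\partial_\nu c=0,\qquad \partial_\nu\mu=R(c,\mu) &&\text{on }\partial\Omega\times(0,T),\\
&c(0)=c_0 &&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
For $y\in(0,1)$ and $w\in\R$, the free energy density and the Butler-Volmer rate are
\begin{align}
f(y)&=\omega y(1-y)+KT_{\rm abs}\big(y\log y+(1-y)\log(1-y)\big),\label{deff}\\
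R(y,w)&=k_{\rm ins}\,e^{\beta(\mu_e-w)}-k_{\rm ext}\,y\,e^{\beta(w-\mu_e)},\label{defR}
\end{align}
with positive constants $\omega,K,T_{\rm abs},k_{\rm ins},k_{\rm ext},\beta,\mu_e$.

Kraus and Roggensack \cite{KR} constructed weak solutions of a viscous version of the model by a variational method, which requires polynomial growth of $R$. The sharp interface limit was studied by Laux and Stinson \cite{LS}. The general $L^p$ theory of nonlinear boundary conditions due to Latushkin, Pr\"uss, and Schnaubelt \cite{LPS} (see also \cite[Section 3]{PSZ}) needs no growth condition. For \eqref{CHR} in dimension $3$, however, it asks for $c_0\in W^{4-4/p,p}(\Omega)$ with $p>7$, which does not cover $H^4$ data. The following theorem is due to Stinson \cite[Theorem 1.1]{Stinson}, and our purpose is to give a simpler proof of it.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be open and bounded with smooth boundary, and let $f$ and $R$ be given by \eqref{deff} and \eqref{defR}. Assume that $c_0\in H^4(\Omega)$, that $\epsilon<c_0<1-\epsilon$ a.e.\ for some $\epsilon>0$, and that
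\begin{equation}\label{compat}
\partial_\nu c_0=0,\qquad \partial_\nu\Delta c_0=-R\big(c_0,-\Delta c_0+f'(c_0)\big)\qquad\text{on }\partial\Omega.
\end{equation}
Then, for some $T=T(c_0)>0$, the model \eqref{CHR} has a solution
\[
c\in H^{6,3/2}(\Omega\times(0,T)):=L^2(0,T;H^6(\Omega))\cap H^{3/2}(0,T;L^2(\Omega)).
\]
\end{thm}

\begin{remark}
Of \eqref{deff} and \eqref{defR} we use only that $f$ and $R$ are smooth, so other smooth kinetics are covered too. We do not pursue the extension to $f\in C^5$ and $R\in C^3$ mentioned in \cite[Remark 1.2]{Stinson}.
\end{remark}

The only earlier proof we know of is the one in \cite{Stinson}. It rests on the parabolic theory of Lions and Magenes \cite{LM} at several fractional orders. It establishes a priori estimates in $H^{4,1}$ and $H^{9/2,9/8}$, tracking the dependence of fractional norms on $T$, then finds a solution in $H^{5,5/4}$ by Schaefer's theorem, and finally bootstraps twice.

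Two observations make these steps unnecessary. First, the nonlinearity is easiest to handle at the highest regularity. If we look for $c$ directly in $L^2(H^6)\cap H^1(H^2)$, then $c$, $\nabla c$, and $\Delta c$ lie in $H^{4,1}$. Functions in this space are bounded, and composition with a smooth function is locally Lipschitz on it. Second, the boundary datum $g=-R(c,\mu)$ is already defined in all of $\Omega$, so it can be lifted by a multiplication. If $\rho=0$ and $\partial_\nu\rho=1$ on $\partial\Omega$, then
\[
h=\delta\sin(\rho/\delta)\,g
\]
has normal derivative $g$ for every $\delta>0$, and in the natural scaled norm $h$ is smaller than $g$ by a factor $\delta$. This lifting reduces the linear problem to an explicit formula in the Neumann Laplacian. It also supplies the factor $T^{1/4}$ that makes the iteration contract.

The tools are classical. The Laplace transform with parameter-dependent norms is the method of Agranovich and Vishik \cite{AV} (see also \cite[Chapter 4]{LM}), and the composition estimate follows Moser \cite{Moser}. Making an extension of boundary data small by means of a thin boundary layer is an idea familiar from Hopf's work on the Navier-Stokes equations \cite{Hopf}. Estimating only differences that vanish at $t=0$, so that constants do not depend on $T$, is standard in maximal regularity theory (see, e.g., \cite{LPS}, \cite{PSZ}).

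Section \ref{sec:prelim} lists the textbook facts we use and proves two lemmas on $H^{4,1}$. Section \ref{sec:fp} solves a truncated model by contraction, and Section \ref{sec:main} deduces Theorem \ref{main}. The linear estimate behind the contraction, Theorem \ref{linear}, is proved in Section \ref{sec:linear}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Throughout, $\Omega$ is as in Theorem \ref{main}, $\Gamma:=\partial\Omega$ has outer normal $\nu$, and $0<T\le1$. We put $\Omega_T:=\Omega\times(0,T)$ and $\Sigma_T:=\Gamma\times(0,T)$. We abbreviate $H^k:=H^k(\Omega)$, with norm $\|\cdot\|_k$, and $L^2:=H^0$. The symbol $\partial^\alpha$ denotes a spatial derivative. Constants $C$ depend only on $\Omega$ and on any subscripts. In particular, \emph{they never depend on $T$}.

For a Hilbert space $H$, the space $H^{1/2}(\R;H)$ is defined by the Fourier transform, and $H^{1/2}(0,T;H)$ by restriction. A function $c\in H^1(0,T;H)$ belongs to $H^{3/2}(0,T;H)$ exactly when $\partial_tc\in H^{1/2}(0,T;H)$.

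\subsection{Estimates and Elliptic Regularity}

We use the embedding $H^2\hookrightarrow C(\overline\Omega)$, the trace map $H^1\to L^2(\Gamma)$, and a linear extension operator $E$ that is bounded from $H^k$ to $H^k(\R^3)$ for $0\le k\le4$ (see \cite{AF}). For $\delta>0$ and $j=0,\dots,4$, we have
\begin{equation}\label{interp}
\|u\|_{4-j}\le C\delta^j[u]_\delta,\qquad\text{where}\quad [u]_\delta:=\|u\|_4+\delta^{-4}\|u\|_0.
\end{equation}
This follows from Plancherel's theorem for $Eu$ and the inequality $\langle\xi\rangle^{4-j}\le\delta^j(\langle\xi\rangle^4+\delta^{-4})$, where $\langle\xi\rangle:=(1+|\xi|^2)^{1/2}$. We also need one case of the Gagliardo-Nirenberg inequality \cite{Nirenberg}:
\begin{equation}\label{GN}
\|\partial^\alpha u\|_{L^{8/j}(\Omega)}\le C\|u\|_{L^\infty(\Omega)}^{1-j/4}\|u\|_4^{j/4},\qquad 1\le j=|\alpha|\le4.
\end{equation}

Let $A:=-\Delta$ with domain $D(A):=\{u\in H^2:\partial_\nu u=0\}$. This operator is self-adjoint and nonnegative on $L^2$. If $u\in D(A)$ and $\Delta u\in H^k$ for an integer $k\ge0$, then $u\in H^{k+2}$ and
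\begin{equation}\label{elliptic}
\|u\|_{k+2}\le C_k\big(\|\Delta u\|_k+\|u\|_0\big)
\end{equation}
(see \cite[Chapter 5, Section 7]{Taylor}). These are the only results on differential equations that we quote.

\subsection{Anisotropic Sobolev Spaces}

For an interval $I$, let $X(I):=L^2(I;H^4)\cap H^1(I;L^2)$. We write $X_T:=X((0,T))$, which is the space $H^{4,1}(\Omega_T)$.

\begin{lem}\label{embed}
{\rm(i)} Every $u\in X(\R)$ belongs to $C(\R;H^2)\cap H^{1/2}(\R;H^2)$, and
\[
\sup_{t\in\R}\|u(t)\|_2\le C\big(\|u\|_{L^2(\R;H^4)}+\|\partial_tu\|_{L^2(\R;L^2)}\big).
\]
{\rm(ii)} Every $u\in X_T$ has an extension in $X(\R)$ with compact support in time. Hence $X_T\subset C([0,T];H^2)\cap H^{1/2}(0,T;H^2)$.
\end{lem}

\begin{proof}
(i) For $u\in C_c^\infty(\R;H^4)$ and $v:=Eu$, we have
\[
\frac{d}{dt}\|(1-\Delta)v\|_{L^2(\R^3)}^2=2\operatorname{Re}\big((1-\Delta)^2v,\partial_tv\big)_{L^2(\R^3)}\le C\|u\|_4\|\partial_tu\|_0 .
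\]
Integration gives the bound for such $u$. By density, the bound and the continuity hold on all of $X(\R)$. If $\hat u(\tau)$ is the Fourier transform of $u$ in time, then \eqref{interp} with $j=2$ and $\delta=|\tau|^{-1/4}$ gives $|\tau|^{1/2}\|\hat u\|_2\le C(\|\hat u\|_4+|\tau|\|\hat u\|_0)$. The right side is square integrable in $\tau$, so $u\in H^{1/2}(\R;H^2)$.

(ii) Reflect evenly across $t=0$ and $t=T$, and multiply by a cutoff in time.
\end{proof}

In particular, functions in $X_T$ are continuous on $\overline{\Omega_T}$, and $X_T$ is a Banach space with the norm
\[
\|u\|_{X_T}:=\|u\|_{L^2(0,T;H^4)}+\|\partial_tu\|_{L^2(\Omega_T)}+\|u\|_{L^\infty(\Omega_T)}.
\]
Extending and mollifying shows that $C^\infty(\overline{\Omega_T})$ is dense in it. Our solutions will lie in the Banach space
\[
Y_T:=L^2(0,T;H^6)\cap H^1(0,T;H^2),\qquad \|c\|_{Y_T}:=\sum_{|\alpha|\le2}\|\partial^\alpha c\|_{X_T}.
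\]
By Lemma \ref{embed}, $Y_T\subset C([0,T];H^4)$. Since $H^2\hookrightarrow C(\overline\Omega)$,
\begin{equation}\label{Ynorm}
\|c\|_{Y_T}\le C\Big(\|c\|_{L^2(0,T;H^6)}+\|\partial_tc\|_{L^2(0,T;H^2)}+\sup_{0\le t\le T}\|c(t)\|_4\Big).
\end{equation}

The next lemma is the only nonlinear estimate in the paper.

\begin{lem}\label{comp}
If $F\in C_c^\infty(\R^m)$ and $u,v\in (X_T)^m$, then $F(u)\in X_T$ and
\[
\|F(u)-F(v)\|_{X_T}\le C_F\big(1+\|u\|_{X_T}+\|v\|_{X_T}\big)^4\|u-v\|_{X_T}.
\]
\end{lem}

\begin{proof}
By density and completeness, it suffices to prove the inequality for smooth $u$ and $v$. Raising \eqref{GN} to the power $8/j$ and integrating in time gives $\|\partial^\alpha w\|_{L^{8/|\alpha|}(\Omega_T)}\le C\|w\|_{X_T}$ for $1\le|\alpha|\le4$. The same holds for $\alpha=0$ with $8/0:=\infty$. As $|\Omega_T|\le|\Omega|$, H\"older's inequality yields
\begin{equation}\label{product}
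\|\partial^{\alpha_1}w_1\cdots\partial^{\alpha_n}w_n\|_{L^2(\Omega_T)}\le C_n\prod_{i=1}^n\|w_i\|_{X_T}\qquad\text{if }|\alpha_1|+\dots+|\alpha_n|\le4.
\end{equation}
Now write
\[
F(u)-F(v)=\int_0^1 DF(w_\theta)\cdot(u-v)\,d\theta,\qquad w_\theta:=\theta u+(1-\theta)v.
\]
A spatial derivative of order at most $4$ of the integrand is a sum of products as in \eqref{product}, each multiplied by a bounded derivative of $F$. Each product has one factor coming from $u-v$ and at most four coming from $w_\theta$. This gives the bound in $L^2(0,T;H^4)$. The other two parts of the norm are controlled by the pointwise bounds $|F(u)-F(v)|\le C_F|u-v|$ and
\[
|\partial_t(F(u)-F(v))|\le C_F\big(|\partial_t(u-v)|+|u-v|\,|\partial_tv|\big).\qedhere
\]
\end{proof}

\section{Fixed Point Argument}\label{sec:fp}

Set $Jc:=(c,\nabla c,\Delta c)$, so that $\|Jc\|_{X_T}\le C\|c\|_{Y_T}$. Given $P,G\in C_c^\infty(\R^5)$, we consider the truncated model
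\begin{equation}\label{trunc}
\left\{\begin{aligned}
&\partial_tc+\Delta^2c=P(Jc)&&\text{in }\Omega_T,\\
&\partial_\nu c=0,\qquad\partial_\nu\Delta c=G(Jc)&&\text{on }\Sigma_T,\\
&c(0)=c_0&&\text{in }\Omega.
\end{aligned}\right.
\end{equation}
To solve it we need the following linear result, whose proof is given in Section \ref{sec:linear}. Note that the boundary datum $g$ is a function on all of $\Omega_T$.

\begin{thm}\label{linear}
Let $p,g\in X_T$ and $c_0\in H^4$, with $\partial_\nu c_0=0$ and $\partial_\nu\Delta c_0=g(0)$ on $\Gamma$. Then there is exactly one $c\in Y_T$ with $c(0)=c_0$ and
\begin{equation}\label{lineq}
\partial_tc+\Delta^2c=p\quad\text{in }\Omega_T,\qquad \partial_\nu c=0,\quad\partial_\nu\Delta c=g\quad\text{on }\Sigma_T.
\end{equation}
If $c_0=p(0)=g(0)=0$ in $\Omega$, then
\begin{equation}\label{gain}
\|c\|_{Y_T}\le CT^{1/4}\big(\|p\|_{X_T}+\|g\|_{X_T}\big).
\end{equation}
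\end{thm}

\begin{thm}\label{fixed}
Let $c_0\in H^4$ satisfy $\partial_\nu c_0=0$ and $\partial_\nu\Delta c_0=G(Jc_0)$ on $\Gamma$. Then \eqref{trunc} has a solution $c\in Y_T$ for some $T>0$.
\end{thm}

\begin{proof}
Let $Z_T:=\{v\in Y_T:v(0)=c_0\}$, a closed subset of $Y_T$. Let $c_*$ be the restriction to $\Omega_1$ of the function with spatial Fourier transform $e^{-t\langle\xi\rangle^4}\widehat{Ec_0}(\xi)$. Since $\int_0^\infty\langle\xi\rangle^{12}e^{-2t\langle\xi\rangle^4}dt=\frac12\langle\xi\rangle^8$, we have $c_*\in Z_T$ for every $T\le1$.

For $v\in Z_T$, the data $p=P(Jv)$ and $g=G(Jv)$ lie in $X_T$ by Lemma \ref{comp}, and $g(0)=G(Jc_0)$. Let $\Phi_Tv\in Z_T$ be the solution given by Theorem \ref{linear}. For $u,v\in Z_T$, the differences $P(Ju)-P(Jv)$ and $G(Ju)-G(Jv)$ vanish at $t=0$. Thus \eqref{gain} and Lemma \ref{comp} give
\begin{equation}\label{contract}
\|\Phi_Tu-\Phi_Tv\|_{Y_T}\le C_{P,G}\,T^{1/4}\big(1+\|u\|_{Y_T}+\|v\|_{Y_T}\big)^4\|u-v\|_{Y_T}.
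\end{equation}
Put $M:=1+\|c_*\|_{Y_1}+\|\Phi_1c_*\|_{Y_1}$, and choose $T$ so small that
\[
C_{P,G}\,T^{1/4}(1+2M)^4\le\frac1{2M}.
\]
The closed set $B:=\{v\in Z_T:\|v\|_{Y_T}\le M\}$ contains $c_*$, and on $B$ the map $\Phi_T$ has Lipschitz constant at most $1/(2M)\le1/2$. By the uniqueness in Theorem \ref{linear}, $\Phi_Tc_*$ is the restriction of $\Phi_1c_*$. Hence, for $v\in B$,
\[
\|\Phi_Tv\|_{Y_T}\le\|\Phi_1c_*\|_{Y_1}+\frac{1}{2M}\|v-c_*\|_{Y_T}\le\|\Phi_1c_*\|_{Y_1}+1\le M.
\]
So $\Phi_T$ is a contraction of $B$ into itself, and its fixed point solves \eqref{trunc}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Existence.} On $U:=(0,1)\times\R^3\times\R$, define the smooth functions
\[
P_0(y,\eta,z):=f'''(y)|\eta|^2+f''(y)z,\qquad G_0(y,\eta,z):=-R\big(y,f'(y)-z\big).
\]
Suppose that $c\in Y_T$ takes values in a compact subset of $(0,1)$ and that $\partial_\nu c=0$. Then $\mu:=-\Delta c+f'(c)$ satisfies
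\[
\Delta\mu=-\Delta^2c+P_0(Jc),\qquad \partial_\nu\mu=-\partial_\nu\Delta c,\qquad R(c,\mu)=-G_0(Jc).
\]
For such $c$, the model \eqref{CHR} is therefore the same as \eqref{trunc} with $P_0,G_0$ in place of $P,G$.

Since $c_0\in H^4\subset C^2(\overline\Omega)$ and $\epsilon\le c_0\le1-\epsilon$, the set $Jc_0(\overline\Omega)$ is a compact subset of $U$. Choose $\chi\in C_c^\infty(U)$ equal to $1$ on an open neighborhood $V$ of this set, and let $P:=\chi P_0$ and $G:=\chi G_0$. By \eqref{compat}, Theorem \ref{fixed} gives a solution $c\in Y_T$ of \eqref{trunc}. As $Jc$ is uniformly continuous on $\overline{\Omega_T}$, we may decrease $T$ so that $Jc(\overline{\Omega_T})\subset V$. Then $\chi(Jc)=1$, and $c$ solves \eqref{CHR}.

\medskip
\noindent\textbf{Step 2: Regularity.} We already have $c\in L^2(0,T;H^6)\cap H^1(0,T;L^2)$. Both $P(Jc)$ and $\Delta c$ belong to $X_T$, and hence to $H^{1/2}(0,T;H^2)$ by Lemma \ref{embed}. Therefore
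\[
\partial_tc=P(Jc)-\Delta(\Delta c)\in H^{1/2}(0,T;L^2),
\]
which means that $c\in H^{6,3/2}(\Omega_T)$.
\end{proof}

\begin{remark}
The argument also gives uniqueness among solutions in $Y_T$ with values in a compact subset of $(0,1)$. Given two of them, $u$ and $v$, take $\chi=1$ on the ranges of $Ju$ and $Jv$. If $u=v$ on $[0,t_0]$ with $t_0<T$, then \eqref{contract}, with initial time $t_0$, shows that $u=v$ slightly beyond $t_0$. By continuity, $u=v$ on $[0,T]$.
\end{remark}

\section{Linear Estimates: Proof of Theorem \ref{linear}}\label{sec:linear}

We first solve the problem obtained from \eqref{lineq} by replacing $\partial_t$ with a complex number $\lambda$. Functions in this section may be complex valued. For real data, the real part of a solution of \eqref{lineq} is again a solution.

\begin{lem}\label{resolvent}
Let $\operatorname{Re}\lambda\ge1$, $\delta:=|\lambda|^{-1/4}$, and $p,g\in H^4$. There is $c\in H^6$ such that
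\[
\lambda c+\Delta^2c=p\quad\text{in }\Omega,\qquad\partial_\nu c=0,\quad\partial_\nu\Delta c=g\quad\text{on }\Gamma,
\]
and
\[
\|c\|_6+|\lambda|\,\|c\|_2\le C\delta\big([p]_\delta+[g]_\delta\big).
\]
\end{lem}

\begin{proof}
Write $N:=\delta([p]_\delta+[g]_\delta)$, and note that $\delta\le1$.

\medskip
\noindent\textbf{Step 1: Lifting.} Fix a real $\rho\in C^\infty(\overline\Omega)$ that equals $-\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$, and set
\begin{equation}\label{lift}
h:=\delta\sin(\rho/\delta)\,g,\qquad q:=p-\Delta h.
\end{equation}
On $\Gamma$ we have $\rho=0$ and $\partial_\nu\rho=1$, so $\partial_\nu h=g$. The derivatives of $\delta\sin(\rho/\delta)$ of order $j\le4$ are bounded by $C\delta^{1-j}$. By the Leibniz rule and \eqref{interp},
\[
[h]_\delta\le C\sum_{j=0}^4\delta^{1-j}\|g\|_{4-j}\le C\delta[g]_\delta\le CN.
\]
Using \eqref{interp} again, with $j=2$, for both $p$ and $h$, we get
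\[
\|q\|_2+\delta^{-2}\|q\|_0\le C\big(\delta^2[p]_\delta+[h]_\delta\big)\le CN.
\]

\medskip
\noindent\textbf{Step 2: Solution formula.} For $\sigma\ge0$ we have $|\lambda+\sigma^2|\ge\max\{|\lambda|,\sigma^2\}$. By the spectral theorem, $S:=(\lambda+A^2)^{-1}$ maps $L^2$ into $D(A^2)$, and
\begin{equation}\label{Sbound}
\|A^kS\|_{L^2\to L^2}\le|\lambda|^{k/2-1},\qquad k=0,1,2.
\end{equation}
Define two elements of $D(A)$ by
\begin{equation}\label{formula}
c:=Sq-ASh,\qquad w:=-ASq-\lambda Sh.
\end{equation}
Applying $\Delta=-A$ and using $A^2S=I-\lambda S$, we find
\begin{equation}\label{system}
\Delta c=w+h,\qquad\Delta w=q-\lambda c.
\end{equation}
Thus $\Delta^2c=p-\lambda c$ in $\Omega$, while $\partial_\nu c=0$ and $\partial_\nu\Delta c=\partial_\nu h=g$ on $\Gamma$.

By \eqref{elliptic}, \eqref{Sbound}, and Step 1,
\[
|\lambda|\,\|c\|_2\le C|\lambda|\big(\|Ac\|_0+\|c\|_0\big)\le C\big(\delta^{-2}\|q\|_0+\delta^{-4}\|h\|_0\big)\le CN.
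\]
In particular, $\|w\|_0=\|\Delta c-h\|_0\le CN$. We now apply \eqref{elliptic} to the second equation in \eqref{system} and then to the first:
\[
\|w\|_4\le C\big(\|q-\lambda c\|_2+\|w\|_0\big)\le CN,\qquad
\|c\|_6\le C\big(\|w+h\|_4+\|c\|_0\big)\le CN.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{linear}]
If $c\in Y_T$ solves \eqref{lineq} with $p=g=0$, two integrations by parts give $\frac{d}{dt}\|c\|_0^2=-2\|\Delta c\|_0^2\le0$. This proves uniqueness. For existence, we solve the equation on the whole time axis and then correct the initial value.

\medskip
\noindent\textbf{Step 1: A solution for all times.} Extend $p$ and $g$ to elements of $X(\R)$ with compact support in time, and set
\[
Q:=\sum_{u=p,\,g}\Big(\|e^{-t/T}u\|_{L^2(\R;H^4)}+\|e^{-t/T}\partial_tu\|_{L^2(\R;L^2)}\Big)<\infty.
\]
For $\tau\in\R$, let $\lambda:=1/T+i\tau$, so that $\operatorname{Re}\lambda\ge1$ and $\delta=|\lambda|^{-1/4}\le T^{1/4}$. Let $\hat p(\tau)$ and $\hat g(\tau)$ be the Fourier transforms in time of $e^{-t/T}p$ and $e^{-t/T}g$. Then $\lambda\hat p$ is the transform of $e^{-t/T}\partial_tp$, and $[\hat p]_\delta=\|\hat p\|_4+\|\lambda\hat p\|_0$. The same holds for $g$. By Plancherel's theorem, the function $\tau\mapsto[\hat p]_\delta+[\hat g]_\delta$ has norm at most $CQ$ in $L^2(\R)$.

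Let $\hat v(\tau)$ be the solution constructed in Lemma \ref{resolvent} from $\lambda$, $\hat p(\tau)$, and $\hat g(\tau)$. By \eqref{lift} and \eqref{formula}, $\hat v$ is continuous with values in $L^2$. It is locally bounded in $H^6$, hence weakly continuous and measurable with values in $H^6$. Since $|\tau|\le|\lambda|$, the lemma shows that its inverse Fourier transform $v$ satisfies
\[
\|v\|_{L^2(\R;H^6)}+\|\partial_tv\|_{L^2(\R;H^2)}\le CT^{1/4}Q.
\]
Lemma \ref{embed}(i), applied to $\partial^\alpha v$ for $|\alpha|\le2$, gives the same bound for $\sup_t\|v(t)\|_4$. The function $(\partial_t+1/T)v$ has transform $\lambda\hat v$, so it too obeys this bound in $L^2(\R;H^2)$.

Put $a:=e^{t/T}v$, so that $\partial_ta=e^{t/T}(\partial_t+1/T)v$. The Fourier transform in time commutes with spatial derivatives and boundary traces, so $a$ solves \eqref{lineq}. As $e^{t/T}\le e$ on $[0,T]$, \eqref{Ynorm} gives
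\begin{equation}\label{abound}
\|a\|_{Y_T}+\|a(0)\|_4\le CT^{1/4}Q.
\end{equation}

\medskip
\noindent\textbf{Step 2: The initial value.} Since $a\in C([0,T];H^4)$ and $g\in C([0,T];H^2)$, the boundary conditions for $a$ also hold at $t=0$. By the hypotheses on $c_0$, the function $z:=c_0-a(0)\in H^4$ therefore satisfies $\partial_\nu z=\partial_\nu\Delta z=0$. That is, $z\in D(A^2)$. Hence $b(t):=e^{-tA^2}z$ solves \eqref{lineq} with $p=g=0$, and $b(0)=z$. For $\sigma\ge0$ we have $\int_0^1(1+\sigma)^6e^{-2t\sigma^2}dt\le C(1+\sigma)^4$, so the spectral theorem gives
\[
\|(1+A)^3b\|_{L^2(0,1;L^2)}+\sup_{t\ge0}\|(1+A)^2b(t)\|_0\le C\|(1+A)^2z\|_0\le C\|z\|_4.
\]
Together with $\partial_tb=-A^2b$, \eqref{elliptic}, and \eqref{Ynorm}, this shows that $\|b\|_{Y_T}\le C\|z\|_4$. So $c:=a+b\in Y_T$ is the required solution, and by \eqref{abound},
\begin{equation}\label{cbound}
\|c\|_{Y_T}\le C\big(\|c_0\|_4+T^{1/4}Q\big).
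\end{equation}

Finally, suppose that $c_0=p(0)=g(0)=0$. In Step 1 we may then extend $p$ and $g$ by even reflection across $t=T$ and by zero outside $[0,2T]$. These extensions have no jumps, so they belong to $X(\R)$, and $e^{-t/T}\le1$ on their support. Thus $Q\le2(\|p\|_{X_T}+\|g\|_{X_T})$, and \eqref{cbound} gives \eqref{gain}.
\end{proof}

\end{document}
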